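# The 1-, 2-, and 3-characters of a few representations determine a group in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be an algebraically closed field of any characteristic $p\ge 0$. If a finite group has a faithful representation over $K$ that is a sum of $\kappa$ irreducible ones, then it is determined by the 1-, 2-, and 3-characters of at most $\kappa+1$ irreducible representations. This bound is sharp for every $p$ and every $\kappa\ge2$. It follows that the 3-character table of an arbitrary finite group $G$ records exactly $|G|$ and $G/O_p(G)$, even when $p=2$. We deduce these results from a description of all groups that share the 1-, 2-, and 3-characters of a given faithful family of irreducible representations.

## 1. Introduction

To a representation $\rho$ of a finite group $G$ one attaches the polynomial $\det\big(\sum_g x_g\rho(g)\big)$. For the regular representation this is the *group determinant*. Frobenius [Fr] computed these polynomials from the character $\chi$ of $\rho$ by means of functions $\chi^{(k)}$ on $G^k$, now called *$k$-characters*.

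Formanek and Sibley [FS] proved that the group determinant determines $G$, and Mansfield [M] found an elementary proof. Hoehnke and Johnson [HJ1] showed that the 1-, 2-, and 3-characters of all the irreducible representations suffice, provided that the characteristic does not divide $2|G|$. See also [BR], and [HJ2, J] for the subsequent theory. Johnson and Sehgal showed that the 3-characters cannot be omitted [JS1]. They also gave a sufficient condition for the 3-character of an arbitrary representation to determine the group [JS2]. That is the earlier result closest to ours.

We remove both restrictions on the characteristic, find the best bound on the number of representations needed in terms of $\kappa$, and determine exactly what any faithful family of irreducible representations leaves undecided.

The use of Jordan structure goes back to [HJ1], and the use of automorphisms and anti-automorphisms of the simple components to Frobenius and [FS]. Steps (i) and (ii) below follow these ideas, and no novelty is claimed for their immediate consequences in characteristic zero. Most of the work concerns characteristic 2. There the 3-character records only a Lie bracket, and a bijection preserving the whole 3-character table need be neither an isomorphism nor an anti-isomorphism, even if $O_2(G)=1$. The main outside tool in that case is Kantor's classification of groups generated by transvections.

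## 2. 3-characters

Groups denoted by $G$ and $H$ are finite. Representations are over an algebraically closed field $K$ of arbitrary characteristic $p$. We write $O_p(G)$ for the largest normal $p$-subgroup, with $O_0(G)=1$. It is the common kernel of the irreducible representations. A finite family of representations is *faithful* if its direct sum is faithful.

**Theorem 1.** *(a) Suppose that $O_p(G)=1$, and let $\kappa$ be the least size of a faithful family of irreducible representations of $G$. Then $G$ is determined up to isomorphism by the 1-, 2-, and 3-characters of a suitable family of at most $\kappa+1$ irreducible representations. If $\kappa=1$, any faithful irreducible representation suffices.*

*(b) For every $p$ and every $\kappa\ge2$ there is such a group that is not determined by any family of at most $\kappa$ irreducible representations.*

*(c) Two groups $G$ and $H$ have the same 1-, 2-, and 3-characters for their full sets of irreducible representations if and only if $|G|=|H|$ and $G/O_p(G)\cong H/O_p(H)$.*

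**Theorem 2.** *Let $(\rho_i)_{i\in I}$ be a faithful family of irreducible representations of $G$. For a partition $I=I_+\sqcup I_-$, with empty parts allowed, put*
$$g_\pm=(\rho_i(g))_{i\in I_\pm},\qquad R_\pm=\{g\in G: g_\mp=1\},\qquad Q=G/R_+R_- .$$
*Up to isomorphism, the groups having the same 1-, 2-, and 3-characters as this family are exactly the groups*
$$\{(g_+,g_-^{-1}):g\in G\}\tag{1}$$
*belonging to the partitions for which $Q$ is abelian.*

The definitions are as follows. For a $K$-valued character $\chi$,
$$\chi^{(1)}=\chi,\qquad \chi^{(2)}(x,y)=\chi(x)\chi(y)-\chi(xy),$$
$$\begin{aligned}\chi^{(3)}(x,y,z)={}&\chi(x)\chi(y)\chi(z)-\chi(x)\chi(yz)-\chi(y)\chi(xz)\\&-\chi(z)\chi(xy)+\chi(xyz)+\chi(xzy).\end{aligned}$$
A group $H$ *has the same 1-, 2-, and 3-characters* as the family $(\rho_i)$ if there are irreducible representations $\rho_i'$ of $H$ and a bijection $f\colon G\to H$ carrying the $k$-character of $\rho_i$ to that of $\rho_i'$, for all $i$ and $k=1,2,3$. We call $f$ a *matching*. The family *determines* $G$ if every such $H$ is isomorphic to $G$.

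Write $t$ for the matrix trace, and identify scalars with scalar matrices. Put $n_i=\deg\rho_i$, $g_i=\rho_i(g)$, $G_i=\rho_i(G)$, $H_i=\rho_i'(H)$ and $G_\pm=\{g_\pm:g\in G\}$. In the setting of Theorem 2, both $G_+$ and $G_-$ map onto $Q$. Denoting these maps by bars, we may identify
$$G=\{(x,y)\in G_+\times G_-:\bar y=\bar x\}.\tag{2}$$

The proof has ten steps. The last six, which establish Theorem 2 for $p=2$, occupy §3.

**(i)** *A matching induces linear bijections $\Phi_i$ of $M_{n_i}(K)$ with $\Phi_i(\rho_i(g))=\rho_i'(f(g))$. They fix $1$, and they preserve $t(x)$, $t(xy)$ and the product $xy+yx$.*

The first three $k$-characters carry the same information as $\chi(x)$, $\chi(xy)$ and $\chi(xyz)+\chi(xzy)$. By Burnside's theorem $G_i$ spans $M_{n_i}(K)$, on which $t(xy)$ is nondegenerate. Hence $\sum a_g\rho_i(g)=0$ if and only if $\sum a_g\,t(\rho_i(gh))=0$ for all $h\in G$. The same holds for $H$. So $\rho_i'$ has degree $n_i$, and $\Phi_i$ is a well-defined linear bijection preserving $t(x)$, $t(xy)$ and $t(x(yz+zy))$. Nondegeneracy gives the remaining assertions.

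**(ii)** *The groups listed in Theorem 2 admit matchings. If $p\ne2$, no others do.*

By (2), the set (1) equals $\{(x,y):\bar y=\bar x^{-1}\}$. It is a subgroup of $G_+\times G_-$ exactly when inversion is an automorphism of $Q$, that is, when $Q$ is abelian. In that case let $\rho_i'$ be the $i$th projection for $i\in I_+$, and its inverse transpose for $i\in I_-$. With $f(g)=(g_+,g_-^{-1})$, the map $\rho_i'f$ is $\rho_i$ or its transpose. So $f$ is a matching.

If $p\neq2$, every linear bijection of $M_n(K)$ preserving $xy+yx$ is an automorphism or an anti-automorphism [JR]. Given a matching, put $i$ in $I_+$ if $\Phi_i$ is an automorphism, and in $I_-$ otherwise. The homomorphisms $h\mapsto\Phi_i^{-1}(\rho_i'(h))^{\pm1}$, for $i\in I_\pm$, identify $H$ with the set (1).

**(iii)** *Theorem 2 implies parts (a) and (c) of Theorem 1.*

Choose a faithful family $\rho_1,\dots,\rho_\kappa$ of irreducible representations with as many members of degree one as possible. For $n_j>1$ put
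$$L_j=\bigcap_{i\ne j}\ker\rho_i,\qquad D_j=L_j\cap G'.$$
Suppose that $D_j=1$. Then $L_j$ is central and embeds in $G/G'$, and $\rho_j$ acts on it by a faithful scalar character. This character extends to a homomorphism $G\to K^\times$, which could replace $\rho_j$. That contradicts our choice, so $D_j\ne1$.

The $D_j$ are normal and generate their direct product. As $O_p(G)=1$, each has a nontrivial irreducible representation. Let $\rho_0$ be an irreducible representation of $G$ lying over the tensor product of these. Then $\rho_0$ is nontrivial on each $D_j$.

Consider a partition of $\{0,\dots,\kappa\}$ with $Q$ abelian. Interchanging the parts does not change (1), so assume $0\in I_+$. Suppose that $I_-$ contains some $j$ with $n_j>1$, and take $d\in D_j$ with $d_0\ne1$. Since $d\in G'\le R_+R_-$, we have $(d_+,1)\in G$. This element is nontrivial but lies in the kernels of $\rho_1,\dots,\rho_\kappa$, which is impossible.

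So $G_-$ is abelian, and $g\mapsto(g_+,g_-^{-1})$ is an isomorphism onto (1). A family with one member has only trivial partitions. This proves (a).

By (i), a matching of the full sets of irreducible representations descends to a matching between $G/O_p(G)$ and $H/O_p(H)$. These groups are then isomorphic by (a). Conversely, if $|G|=|H|$, an isomorphism between the two quotients lifts to a bijection $G\to H$, and any such lift is a matching. This proves (c).

**(iv)** *Part (b) of Theorem 1 holds.*

Take odd primes $r,s\ne p$ with $s\mid r-1$. Let $G=\mathbb F_r^\kappa\rtimes C_s$, where a generator of $C_s$ acts as a scalar $\zeta$ of order $s$. An irreducible representation either is trivial on $\mathbb F_r^\kappa$ or has a hyperplane of $\mathbb F_r^\kappa$ as its kernel, and every hyperplane occurs. So the least size of a faithful family is $\kappa$.

In a faithful family of that size we may take the kernels to be the coordinate hyperplanes. For $I_-=\{1\}$ we get $Q\cong C_s$. The group (1) is then $\mathbb F_r^\kappa\rtimes C_s$ with action $\operatorname{diag}(\zeta^{-1},\zeta,\dots,\zeta)$. Unlike $G$, it has a non-normal subgroup of order $r$.

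A family with common kernel $N\neq1$ admits a matching with $G/N\times C_{|N|}$. Unlike $G$, this group has nontrivial centre.

## 3. Characteristic 2

Now let $p=2$. For $\lambda\in K$ with $n\lambda=0$, define on $M_n(K)$ the *shift*
$$\varphi_\lambda(x)=x+\lambda t(x).$$
It is its own inverse and commutes with conjugation. It fixes matrices of trace zero and unipotent matrices. It also preserves $t(x)$, $t(xy)$ and $t(xyz+xzy)$.

We use the following facts from Dickson's classification [D, Ch. XII]. The image in $PGL_2(K)\cong SL_2(K)$ of a finite irreducible subgroup of $GL_2(K)$ is either dihedral of order $2m$ with $m\ge3$ odd, or conjugate to the simple group $SL_2(q)$ with $q\geq4$ even. In a group of either kind, any two isomorphic subgroups of these kinds are conjugate. Note also that an element of $GL_2(K)$ has trace zero exactly when its projective image has order at most 2.

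**(v)** *If $n=n_i\ge3$, then $\Phi=\Phi_i$ has the form $\sigma\varphi_\lambda$, where $\sigma$ is an automorphism or an anti-automorphism.*

By (i), $\Phi$ is a Lie automorphism. Since $(\operatorname{ad}x)^2=\operatorname{ad}(x^2)$, the matrix $\Phi(x)^2-\Phi(x^2)$ is scalar for every $x$.

Let $e_{ab}$ be the matrix units. It follows that $\Phi(e_{aa})$ is an idempotent plus a scalar. Comparing dimensions of centralizers shows that the idempotent has rank $1$ or $n-1$. Adding $1$ if necessary, we take it to have rank one. These $n$ idempotents commute, and they are distinct because $n\geq3$. They are therefore orthogonal, and after a conjugation $\Phi(e_{aa})\in e_{aa}+K$ for all $a$.

For $a\ne b$ the plane $Ke_{ab}+Ke_{ba}$ is a simultaneous eigenspace of the operators $\operatorname{ad}e_{cc}$, so $\Phi$ preserves it. Its elements with scalar square form $Ke_{ab}\cup Ke_{ba}$. Thus $\Phi$ fixes or interchanges these two lines. The relations $[e_{ab},e_{bc}]=e_{ac}$, for distinct $a,b,c$, force the same alternative for all pairs.

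After transposing if necessary, $\Phi(e_{ab})=\gamma_{ab}e_{ab}$ for $a\neq b$, where $\gamma_{ab}\gamma_{bc}=\gamma_{ac}$ and, by the trace form, $\gamma_{ab}\gamma_{ba}=1$. A diagonal conjugation makes every $\gamma_{ab}$ equal to $1$. Now $\Phi$ is the identity on $\mathfrak{sl}_n$, and $\Phi(e_{11})=e_{11}+\lambda$ for some $\lambda$. Hence $\Phi(x)=x+\lambda t(x)$, and $\Phi(1)=1$ gives $n\lambda=0$.

**(vi)** *If a matching exists for a faithful family, then one exists for which the conclusion of (v) holds for every $i$.*

Embed $G$ and $H$ in $A=\bigoplus M_{n_i}(K)$, and put $\Phi=\bigoplus\Phi_i$. Write $\operatorname{Ad}$ for the conjugation action on $A$, and let
$$Y(f)=\langle \operatorname{Ad}G,\ \Phi^{-1}(\operatorname{Ad}H)\Phi\rangle .$$
This group preserves each summand of $A$ and the three forms on it. It permutes $G$ faithfully, so it is finite. For $y\in Y(f)$, the map $fy$ is again a matching, and $Y(fy)\le Y(f)$. Choose $f$ with $|Y(f)|$ least.

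Only $n_i=2$ needs attention. The map $\Phi_i$ preserves the nondegenerate alternating form $t(xy)$ on the plane $U=\mathfrak{sl}_2/K$. Conjugation by $x\in SL_2(K)$ acts on $U$, in the basis $e_{12},e_{21}$, by the matrix whose entries are the squares of those of $x$. This identifies $PGL_2(K)$ with $SL(U)$. Replacing $\rho_i'$ by an equivalent representation, which does not change $Y(f)$, we may assume that
$$\Phi_i(x)=x+\mu(x)\qquad(x\in\mathfrak{sl}_2),$$
where $\mu$ is a linear form with $\mu(1)=0$.

The projective images $\bar G_i$ and $\bar H_i$ have the same order and the same number of involutions, because $\Phi_i$ is linear and preserves $t$. By Dickson's results they are isomorphic, and conjugate in the finite group $\langle\bar G_i,\bar H_i\rangle$. The latter is the image of $Y(f)$ in $SL(U)$. For a suitable $y$, the image of $Y(fy)$ is therefore $\bar G_i$. Minimality gives $\bar H_i=\bar G_i$.

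Let $s\in G_i$ represent an involution of $\bar G_i$. The units of $K+Ks$ modulo scalars form an elementary abelian 2-group. Hence the number of $a\in K$ for which $s+a$ represents an element of $\bar G_i$ is odd. Translation by $\mu(s)$ permutes these $a$, so $\mu(s)=0$.

Such elements $s$ span $U$, so $\mu=0$. As $\Phi_i$ is an isometry, $\Phi_i(x)-x$ lies in $\mathfrak{sl}_2^{\perp}=K$ for all $x$. Thus $\Phi_i$ is a shift.

**(vii)** *Let $G\le GL_n(K)$ be irreducible, with $n$ even. Let $\varphi=\varphi_\lambda$ with $\lambda\ne0$, and suppose that $H=\varphi(G)$ is a subgroup of $GL_n(K)$. Then $H=G$. The normal subgroup $N$ generated by the elements of nonzero trace either is abelian or spans an algebra isomorphic to $M_2(K)$. If $n>2$, then $|G:N|\geq4$.*

Since $\varphi$ commutes with conjugation and interchanges $G$ and $H$, these groups normalize each other. The group $M=G\cap H$ is $\varphi$-invariant. It contains every element of $G$ of trace zero, and in particular every 2-element. So $|G:M|$ is odd.

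By Clifford theory, the common multiplicity of the irreducible $M$-constituents of $K^n$ is the degree of an irreducible projective representation of a subgroup of $G/M$. It is therefore odd, and $t$ does not vanish identically on $M$.

For the moment define $N=\langle x\in M:t(x)\ne0\rangle$. This group is $\varphi$-invariant and is normalized by $G$ and $H$. Suppose that $K^n$ has $k$ distinct irreducible $N$-constituents, of common degree $e$ and multiplicity $m$. Then $N$ spans an algebra $B\cong M_e(K)^k$. Since $t|_N\ne0$, the integer $m$ is odd. Thus $t(xy)$ is nondegenerate on $B$, and $ek$ is even.

For $a\in N$ consider the map
$$\tau_a(y)=a\,\varphi(a^{-1}y)=y+\lambda t(a^{-1}y)\,a\qquad(y\in B).$$
It is a transvection with centre $Ka$, and it permutes $N$. So $E=\langle\tau_a:a\in N\rangle$ is finite. Left multiplications by $N$ permute the $\tau_a$ transitively under conjugation, and so do right multiplications.

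The group $E$ is irreducible on $B$. Indeed, by nondegeneracy a nonzero invariant subspace contains some $a\in N$. With $a$, it contains $ax^{-1}$ for every $x\in N$ of nonzero trace. Hence it contains $N$.

We claim that $e=1$ or $(e,k)=(2,1)$. Otherwise $d=\dim B=ke^2\ge8$. Kantor's theorem ([K, Theorem II], in the form given in [E, Theorem 1.4]) says that a finite irreducible group generated by transvections, in characteristic 2 and dimension $d\ge8$, is of one of two types:

- **(A)** $SL(B_0)$, $Sp(B_0)$, $SU(B_0)$ or $O^\pm(B_0)$, where $B_0$ is an $\mathbb F_q$-form of the underlying space.
- **(B)** The symmetric group $S_l$ on its fully deleted permutation module, with $l=d+1$ or $d+2$, or a monomial group $C_c^{\,l-1}\rtimes S_l$, with $l=d$ and $c>1$ odd.

Each of these groups is transitive on the centres of its transvections. So $\Omega=\{Ka:a\in N\}$ is the set of all these centres.

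In type (B) a transvection of $E$ is determined by its centre. The $\tau_a$ therefore map onto the transpositions of $S_l$, which is the quotient of $E$ by its largest soluble normal subgroup. As $\operatorname{Aut}S_l=S_l$, left and right multiplications give two commuting subgroups of $S_l$, each transitive on unordered pairs and hence on points. Commuting transitive groups are regular. Thus $l\ge\binom l2$, contrary to $l\ge8$.

In type (A), scale $B_0$ so that $1\in B_0$. Let $a\in B_0$ represent a point of $\Omega$. Left multiplication by $a$ normalizes $E$, and hence its $\mathbb F_q$-span $\operatorname{End}(B_0)$. By the Skolem–Noether theorem $aB_0$ is a scalar multiple of $B_0$. It contains $a$, so it equals $B_0$. Such elements $a$ span $B_0$. Thus $B_0$ is an $\mathbb F_q$-algebra, and
$$B_0\cong\prod_j M_e(\mathbb F_{q^{k_j}}),\qquad \sum_j k_j=k.$$

A minimal right ideal of $B_0$ has dimension at least 2 and contains no unit. So it contains no point of $\Omega$. This excludes the linear and symplectic groups, for which $\Omega$ consists of all points. It also excludes the unitary group, for which $\Omega$ consists of all isotropic points.

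For the orthogonal group, $\Omega$ consists of the $q^{d/2-1}(q^{d/2}\mp1)$ nonsingular points. But $\Omega$ is a subgroup of $B_0^\times/\mathbb F_q^\times$, whose order has 2-part $q^{ke(e-1)/2}$. So $ke^2/2-1\le ke(e-1)/2$, that is, $ke\le2$. This contradiction proves the claim.

Suppose now that $M\ne G$. Then $G\setminus M$ generates $G$. For each $g\in G\setminus M$ we have $c=\lambda t(g)\ne0$, and both $g$ and $g+c$ normalize $N$.

If $e=1$, then $g$ and $g+c$ both permute the $k\ge2$ weight spaces of $N$. This forces $g$ to fix each weight space, contrary to the irreducibility of $G$.

If $(e,k)=(2,1)$, write $K^n=K^2\otimes K^m$ with $B=M_2(K)\otimes1$. Then $g=a\otimes b$, and $g+c$ is also a pure tensor. So $a$ or $b$ is scalar, and it is $b$ because $t(g)\ne0$. Hence $G\subset B$ and $n=2$. But then, by Dickson's list, $G$ is generated by elements of trace zero, and $M=G$ after all.

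So $G=M=H$, and $N$ is the group in the statement. Finally $G$ spans $M_n(K)$, so $|G:N|\ge n^2/\dim B=m^2k$. In both cases this is at least 4 when $n>2$.

**(viii)** *Let $G\le\prod GL_{n_i}(K)$ have irreducible projections $G_i$. Let $\varphi$ act on the $i$th factor by a shift $\varphi_{\lambda_i}$, and suppose that each $\varphi_{\lambda_i}(G_i)$ is a subgroup of $GL_{n_i}(K)$. Then $G$ is generated by fixed points of $\varphi$. In particular, if $\varphi(G)$ is a group, then $\varphi(G)=G$.*

For $\lambda_i\ne0$ let $N_i\trianglelefteq G_i$ be given by (vii). When $N_i$ spans a copy of $M_2(K)$, conjugation gives a homomorphism $\theta_i\colon G\to PGL_2(K)$ with image in Dickson's list. The tensor decomposition above shows that $t(g_i)=0$ whenever $\theta_i(g)^2=1$. Let $G^0$ be the common kernel of those $\theta_i$ whose image is simple. Then $G/G^0$ is a product, possibly empty, of groups $SL_2(q)$.

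Let $P$ be a Sylow 2-subgroup of $G$, and let $L$ be the subgroup generated by all 2-elements. The Frattini argument gives $G=LN_G(P)$. Since $L$ maps onto $G/G^0$, the groups $N_L(P)$ and $N_G(P)$ have the same image there. Therefore
$$G=L\,\big(N_G(P)\cap G^0\big).$$
All 2-elements are fixed by $\varphi$. So it suffices to show that $t(g_i)=0$ for $g\in N_G(P)\cap G^0$ and $\lambda_i\neq0$.

If $N_i$ is nonabelian, then $\theta_i(g)^2=1$. For a simple image this holds because $g\in G^0$. For a dihedral image it holds because the Sylow 2-subgroups there are self-normalizing of order 2.

If $N_i$ is abelian, it is diagonalizable and so has odd order. We may assume $g_i\in N_i$. Then $[g_i,P_i]\le N_i\cap P_i=1$, where $P_i$ is the image of $P$. So the conjugacy class of $g_i$ in $G_i$ has odd size, and its class sum has trace $t(g_i)$. The class sum is a scalar matrix of even size, so this trace is zero.

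**(ix)** *Suppose that $H$ admits a matching for a faithful family of $G$. Then for some partition of $I$ we may identify*
$$H=\{(x,y)\in G_+\times G_-:\bar y=\beta(\bar x)\},\tag{3}$$
*where $\beta$ is an automorphism of $Q$ that is trivial on $Q/Z(Q)$. It inverts all 2-elements of $Q$ and all members of a generating set of $Q$.*

By (vi) we may assume that $\Phi_i=\sigma_i\varphi_{\lambda_i}$ for all $i$. Put $i$ in $I_+$ if $\sigma_i$ is an automorphism, and in $I_-$ otherwise.

In degree 2, $\varphi_1$ is the adjugate map, which is an anti-automorphism, and $\varphi_\lambda=\varphi_1\varphi_{\lambda+1}$. So we may move such an index to the other part at the cost of adding 1 to $\lambda_i$. We use this to arrange that
$$n_i=2,\ \lambda_i\ne0\quad\Longrightarrow\quad \lambda_i\ne1,\ i\in I_+ .\tag{4}$$

Embed $H$ in $\prod GL_{n_i}(K)$ by the homomorphisms $h\mapsto\sigma_i^{-1}(\rho_i'(h))^{\pm1}$. The matching becomes
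$$f(g)_i=\varphi_{\lambda_i}(g_i)^{\pm1}\qquad(i\in I_\pm).\tag{5}$$
In particular (vii) and (viii) apply. Also $G$ normalizes $H$, since (5) commutes with conjugation.

Consider the group $\{(g_+,g'_+):g,g'\in G,\ g_-=g'_-\}$. By (5), the shifts carry it onto the analogous group for $H$. By (viii) the two groups coincide. The same holds with the signs interchanged. Hence $G$ and $H$ have the same projections to $G_+$ and $G_-$, and the same intersections with these factors. Goursat's lemma gives (3) for some automorphism $\beta$.

As $G$ normalizes $H$, the map $\beta$ commutes with inner automorphisms. It is therefore trivial on $Q/Z(Q)$. If $g$ is fixed by the shifts, (5) gives $\beta(\bar g)=\bar g^{-1}$. By (viii), this proves the last assertion.

Note that $\beta$ fixes all commutators. Comparing (2) and (3), we obtain $H'\le G$.

**(x)** *In (ix) the group $Q$ is abelian.*

This will complete the proof of Theorem 2, for $\beta$ is then inversion and (3) is the group (1).

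Suppose that $Q$ is nonabelian. By (ix), $Q/Z(Q)$ is generated by involutions. It is not a 2-group. For otherwise $Q$ would be the product of a central subgroup and a Sylow 2-subgroup, and the latter, being inverted elementwise by $\beta$, is abelian.

Let $Q_1$ be a smallest quotient of $Q/Z(Q)$ that is not a 2-group. It has a unique minimal normal subgroup $T$. The quotient $Q_1/T$ is a 2-group, and $T$ is not. If $T$ were central, it would be a direct factor of odd order, which is impossible in a group generated by involutions. So $[T,Q_1]=T$.

Define $\pi\colon G_+\times G_-\to Q_1$ through the first factor. On $G$ and on $H$ it can equally be computed through the second. For $S\subseteq I$, let $H_S$ consist of the elements of $H$ whose components outside $S$ are trivial. This subgroup is normalized by $G$ and $H$.

Choose $S$ minimal with $\pi(H_S)\ne1$. Then $S$ contains some $i\in I_+$ and some $j\in I_-$. By minimality,
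$$\text{for each }k\in S,\text{ the value of $\pi$ at $h\in H_S$ depends only on }h_k.\tag{6}$$
Since $\pi([H_S,H])\ge T$, there is an element $d\in H_S\cap H'$ of odd order with $\pi(d)\ne1$. By (ix), $d\in G$.

For $g\in G$ put
$$h(g)=f(g)^{-1}f(gd)\in H_S.$$
Call $g$ *good at $k$* if $\varphi_{\lambda_k}$ fixes both $g_k$ and $g_kd_k$. By (5),
$$h(g)_i=d_i\ \text{ if $g$ is good at $i$},\qquad h(g)_j=(gd^{-1}g^{-1})_j\ \text{ if $g$ is good at $j$}.\tag{7}$$
If $\lambda_k=0$, every element is good at $k$. If $\lambda_k\ne0$, then $g$ is good at $k$ whenever $g_k$ and $g_kd_k$ lie outside the group $N_k$ of (vii). Also $1$ is good at $k$ if $d_k\notin N_k$.

*Case 1: $\lambda_i=0$ or $n_i>2$.* By (6) and (7), if $g$ is good at both $i$ and $j$, then $\pi(g)$ conjugates $\pi(d)$ to its inverse. Let $X$ be the set of $g\in G$ with the latter property. Then $1\notin X$, $|X|\le|G|/2$, and $Xd=X$. We shall find an element outside $X$ that is good at both indices.

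Only the indices $k\in\{i,j\}$ with $\lambda_k\ne0$ matter. For these, $|G_k:N_k|\ge4$ by (4) and (vii). If $d_k\notin N_k$ for each of them, take $g=1$.

Otherwise choose $g\notin X$ such that $g_k\notin N_k$ for each of these $k$ with $d_k\in N_k$. This is possible because two subgroups of index at least 4 cover less than half of $G$. Every $gd^r$ lies outside $X$ and is good at those indices.

At most one index $k$ with $d_k\notin N_k$ remains. The integers $r$ with $g_kd_k^r\in N_k$ form at most one residue class modulo an odd number greater than 1. Choose $r$ so that $r$ and $r+1$ avoid this class. Then $gd^r$ is good at $k$ too, a contradiction.

*Case 2: $n_i=2$ and $\lambda=\lambda_i\notin\{0,1\}$.* The matrix $d_i\in G_i'$ has determinant 1 and odd order greater than 1. Diagonalize it, and let $\delta$ be the ratio of its diagonal entries. Then $\delta$ has order at least 3. On such ratios, $\varphi_\lambda$ induces the involution
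$$\psi(u)=\frac{(1+\lambda)u+\lambda}{\lambda u+1+\lambda}.$$
The zero of $\psi$ is neither $0$ nor $\infty$. Hence the rational functions
$$u\psi(u),\qquad \psi(\omega u)/\psi(u)\quad(\omega\ne0,1)\tag{8}$$
are nonconstant. Having degree at most 2, they take no value three times.

Let $W\trianglelefteq G_i$ be the $i$th projection of $H_{S\setminus\{j\}}$. By (6), $d_i\notin W$. We claim that $W$ consists of scalars.

Suppose not. The group $G_i'\le SL_2(K)$ embeds in $PGL_2(K)$, and $[W,G_i]\ne G_i'$. By Dickson's list, $\bar G_i$ is dihedral of order $2m$, and $\bar W$ is a nontrivial proper subgroup of its rotation group. Identify the rotation group with the $m$th roots of unity through the ratio of diagonal entries.

For $x\in H$ and $w\in H_{S\setminus\{j\}}$, the element $f^{-1}(x)^{-1}f^{-1}(xw)$ of $G$ is trivial outside $S\setminus\{j\}$. So is its image under $f$. Therefore
$$\varphi_\lambda(x_i)^{-1}\varphi_\lambda(x_iw_i)\in\varphi_\lambda(W).$$
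For $1\ne\omega\in\bar W$, the function $\psi(\omega u)/\psi(u)$ thus takes at most $|\bar W|\le m/3$ values on the $m$ roots of unity. This contradicts the property of (8), and the claim follows.

Suppose that $g$ is good at $j$ and that $g_i$ is diagonal with ratio $u$. By (7), $h(g)\,gdg^{-1}\in H_{S\setminus\{j\}}$. Its $i$th component is scalar by the claim, so
$$u\delta\,\psi(u\delta)=u\,\psi(u).\tag{9}$$

If $1$ is good at $j$, then (9) gives $\psi(\delta)=\delta^{-1}$, and hence $\psi(\delta^{-1})=\delta$. So $u\psi(u)=1$ at the three points $1,\delta,\delta^{-1}$, which is impossible.

Otherwise $\lambda_j\ne0$ and $d_j\in N_j$, and $|G_j:N_j|\ge4$ by (4) and (vii). By Dickson's list, the elements $g\in G$ with $g_i$ diagonal have normal closure of index at most 2. So one of them has $g_j\notin N_j$. Then $g$ and $gd$ are both good at $j$. By (9), the first function in (8) takes the same value at $u$, $u\delta$ and $u\delta^2$. This last contradiction proves (x), and with it both theorems. ∎

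When $p\ne2$, steps (ii) and (iii) show that every matching for the family chosen in (iii) is itself an isomorphism or an anti-isomorphism. When $p=2$ this fails even for the full table. Let $G$ be the group of order 54 of upper triangular $3\times3$ matrices over $\mathbb F_3$ with diagonal $(\pm1,1,1)$. Then $O_2(G)=1$. Let $z$ generate the centre of the unitriangular subgroup.

The only irreducible representation $\rho$ that is nontrivial on $z$ has degree 6. Its trace is $1$ at $z^{\pm1}$ and $0$ elsewhere, and $\rho(z)+1=\rho(z^{-1})$. So the permutation of $G$ that interchanges $z$ and $z^{-1}$ and fixes everything else is induced by $\varphi_1$ in $\rho$, and by the identity in every other irreducible representation. It is therefore a matching. It is not an automorphism, since it fixes a generating set. It is not an anti-automorphism, since it fixes two noncommuting elements and their product.

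In every characteristic, the matching constructed in (ii) preserves the polynomials $\det\big(\sum x_g\rho_i(g)\big)$. So if two faithful families have the same 1-, 2-, and 3-characters, then after a suitable relabelling of the group elements they have the same $k$-characters for all $k$. Theorem 2 also shows that if $G/G'$ has exponent at most 2, and in particular if $G$ is perfect, then every faithful family of irreducible representations determines $G$.

Finally, the question considered in [JS2] has an exact answer for a single faithful complex character $\chi$, irreducible or not. By the argument of (i), a bijection preserving its 1-, 2-, and 3-characters induces a Jordan isomorphism between the semisimple algebras spanned by the two representations. This maps simple ideals onto simple ideals, by isomorphisms or anti-isomorphisms. The bijection is therefore a matching for the irreducible constituents of $\chi$. Together with (ii), this shows that the 1-, 2-, and 3-characters of $\chi$ determine $G$ if and only if all the groups (1) formed from these constituents, with $Q$ abelian, are isomorphic to $G$.
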